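\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,titlesec}
\titleformat{\section}{\normalfont\fillast\scshape}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\renewcommand\labelenumi{(\textit{\roman{enumi}})}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
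\DeclareMathOperator{\peel}{peel}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\D}{\mathscr{H}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\newcommand{\uom}{\underline{\omega}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{\bfseries Reduced and minimal Rouquier complexes\\ of arbitrary braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct reduced representatives for the Rouquier complexes of all braid words, over any coefficient ring. This extends Maltoni's reduction of positive words, and improves it when generators commute. Over the real numbers we then find all terms of the minimal complex of every braid for universal Coxeter groups, with a cancellation-free formula for positive braids. For a general Coxeter group we find the terms indexed by elements with a unique reduced expression, and we show that the other terms can depend on the realization.
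\end{abstract}

\section*{Introduction}
Rouquier \cite{Rou} attached a complex over the Hecke category to each element of the braid group of a Coxeter system $(W,S)$. These complexes govern many categorical braid group actions, and they compute triply graded link homology \cite{Kho}. A word with $n$ letters gives a complex with $2^n$ Bott--Samelson summands, so computations usually start by removing contractible pieces.

Over a field one can remove all of them, and what remains is the \emph{minimal complex}. Elias and Williamson \cite{EWHodge} proved that over $\RR$ it is linear for the positive lift of an element of $W$, so that its terms can be read off in the Hecke algebra. Gobet \cite{Gob} extended this to left and right Mikado braids. For a general braid the minimal complex is not linear.

Maltoni \cite{Mal} gave a partial reduction for \emph{positive} (or negative) words, valid over any ring. It has been applied to Wakimoto sheaves \cite{MalWak} and to link homology \cite{Li}. It does not cover words with both signs, and it is usually far from minimal. This paper deals with both restrictions.

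\subsection{The subword complex}
Let $\D$ be the diagrammatic Hecke category, with generators $B_s$ for $s\in S$. Put
\[
F_s=\big(B_s\to\un(1)\big),\qquad F_s^{-1}=\big(\un(-1)\to B_s\big),
\]
with $B_s$ in cohomological degree $0$. The Rouquier complex of a braid word $\uom=\sigma_{s_1}^{e_1}\cdots\sigma_{s_n}^{e_n}$, where $e_i=\pm1$, is $F^\bullet_{\uom}=F_{s_1}^{e_1}\cdots F_{s_n}^{e_n}$. When all $e_i=1$, the main theorem of \cite{Mal} replaces it by a homotopy equivalent summand $R^\bullet_{\uw}$, with one Bott--Samelson object for each subword of $\uw=s_1\cdots s_n$.

\subsection{Results}
Call a subexpression \emph{tight} if no two equal letters in it can be made adjacent by commutation relations. In \S\ref{ss_tight} we define a complex $T^\bullet_{\uom}$ with one Bott--Samelson object for each tight subexpression. Its differential is given by an explicit recursion. Our first result is Theorem \ref{thm_tight}.

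\begin{thm*}
For every braid word and every coefficient ring, $T^\bullet_{\uom}$ is a summand of $F^\bullet_{\uom}$ whose inclusion and projection are inverse homotopy equivalences. For positive words it has at most as many summands as $R^\bullet_{\uw}$, and it has the same terms if no two generators commute.
\end{thm*}

Next we go all the way to the minimal complex. We work with a real realization satisfying Soergel's conjecture. Recall that $W$ is \emph{universal} if $m_{st}=\infty$ for all $s\ne t$. The following summarizes Theorems \ref{thm_string} and \ref{thm_walk}.

\begin{thm*}
Let $W$ and $\uom$ be arbitrary, and let $y\in W$ have a unique reduced expression. The multiplicity of $B_y(k)$ in each cohomological degree of the minimal complex of $\uom$ is given by an explicit piecewise-linear formula, which does not involve the realization.

If $W$ is universal, this gives all terms of the minimal complex. If moreover $\uom$ is positive, its indecomposable summands are indexed by an explicit set of walks on a tree.
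\end{thm*}

One would like such a formula for all $y$ in all Coxeter groups. This is impossible: for a product $y$ of two commuting generators, and a positive word with ten letters, the multiplicity already depends on the realization (Proposition \ref{pro_limit}). Our formulas concern the terms of the minimal complex. We do not give a closed form for its differential.

\begin{exa}
Let $\uw=(st)^n$. It has at least $2^n$ subwords. If $m_{st}=2$, it has only $(n+1)^2$ tight subexpressions.
\end{exa}

The first theorem comes from iterating the familiar equivalence $B_sF_s^{\pm1}\simeq B_s(\mp1)$, compare \cite[\S6]{EWHodge}, while keeping track of the differential. For the second we pass to a quotient of $\D$ described by the zigzag algebra of a tree. Such quotients appear in \cite{KS,KMMZ,KM}, and in type $A$ the resulting complexes are described by the curves of \cite{KS}. The linear part of a minimal complex becomes a rigid module over a preprojective algebra, in the spirit of Ishii and Uehara's study of spherical objects \cite{IU}. Rigidity then forces the ranks of all maps to be cancelled. The resulting operations are bigraded analogues of the crystal operators in the form of \cite{NZ}, of the reflections in \cite{BK}, and of Park's braid group action on extended crystals of finite type \cite{Park}. We prove what we need about them directly.

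\section{The Hecke category}
\subsection{Notation}
Let $S$ be finite. As in \cite{Mal}, fix a balanced realization of $(W,S)$ over a nonzero commutative ring $\Bbbk$, satisfying Demazure surjectivity. Let $\D$ be its Hecke category \cite{EW}, with polynomial ring $R$, roots $\alpha_s$ and Demazure operators $\partial_s$. We write $B_{\ux}$ for the Bott--Samelson object of a word $\ux$ in $S$. If $m_{st}=2$, the four-valent vertex is an isomorphism $B_sB_t\cong B_tB_s$. If $\Bbbk$ is a field, then $\D$ is Krull--Schmidt, its indecomposable objects are the $B_y(k)$ for $y\in W$ and $k\in\mathbb Z$, and its split Grothendieck ring is the Hecke algebra, with $(1)$ acting as $v$ \cite[\S6]{EW}.

\subsection{Two splittings}
Fix $s$. Let $\epsilon\colon B_s\to\un$ and $\eta\colon\un\to B_s$ be the dots, of degree $1$. Let $\nabla\colon B_sB_s\to B_s$ and $\Delta\colon B_s\to B_sB_s$ be the trivalent vertices, of degree $-1$. Let $\rho$ be right multiplication by $\alpha_s$ on $B_s$, and put
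\[
\iota=\id\otimes\eta-\Delta\rho,\qquad \pi=\id\otimes\epsilon-\rho\nabla .
\]

\begin{lem}\label{lem_split}
The maps $(\iota,\Delta)$ and $(\id\otimes\eta,\Delta)$ from $B_s(-1)\oplus B_s(1)$ to $B_sB_s$ are isomorphisms. Their inverses have components $(\nabla,\id\otimes\epsilon)$ and $(\nabla,\pi)$, respectively.
\end{lem}
\begin{proof}
The unit, needle and barbell relations give
\[
\nabla(\id\otimes\eta)=\id=(\id\otimes\epsilon)\Delta,\qquad \nabla\Delta=0,\qquad \id\otimes\epsilon\eta=\rho.
\]
So the proposed inverses are left inverses. The usual splitting of $B_sB_s$ is an isomorphism $(\iota_1,\Delta)$ with $\nabla\iota_1=\id$, see \cite[\S1.5]{Mal}. Its composite with either proposed inverse is unitriangular, so both are invertible.
\end{proof}

\subsection{Real coefficients}\label{ss_real}
In all statements about minimal complexes we assume that $\Bbbk=\RR$, that the realization is reflection faithful, and that the class of each $B_y$ is the Kazhdan--Lusztig element $b_y$. Such realizations exist for every $W$ \cite{EWHodge}, and they include those of Kac--Moody algebras \cite{Ric}. Then $\D$ is the category of Soergel bimodules, and
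\begin{equation}\label{eq_hom}
\Hom(B_y,B_z(k))=0\quad(k<0),\qquad \dim\Hom(B_y,B_z)=\delta_{yz}.
\end{equation}
Let $\Mult_y$ be the functor taking an object to the graded multiplicity space of $B_y$ in it. It kills all morphisms $B_x\to B_z(k)$ with $k>0$.

\subsection{The tree}
Let $\T\subset W$ be the set of elements with a unique reduced expression. It is closed under taking prefixes, so it is a locally finite tree with root $1$: the parent of $y\neq1$ is obtained by deleting its last letter. We call that letter the \emph{color} of $y$, and we give the root an extra color $\circ$. Adjacent vertices, written $y\sim z$, have different colors. If $W$ is universal then $\T=W$. The next fact is well known.

\begin{lem}\label{lem_tree}
Let $y\in\T$ have color $s\in S$, and let $z\in W$. The coefficient of $b_y$ in $b_zb_s$ is $v+v^{-1}$ if $z=y$, is $1$ if $z\in\T$ and $z\sim y$, and is $0$ otherwise.
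\end{lem}
\begin{proof}
If $zs<z$ then $b_zb_s=(v+v^{-1})b_z$. Otherwise
$b_zb_s=b_{zs}+\sum_{xs<x<z}\mu(x,z)b_x$.
The first term contributes exactly when $z$ is the parent of $y$. Suppose $y<z$, and let $t$ be any right descent of $z$. Then $t\ne s$, so $yt>y$. By \cite[(2.3.e)]{KL}, $\mu(y,z)$ is $1$ if $z=yt$ and $0$ otherwise. So it is nonzero exactly when $y^{-1}z$ is the only right descent of $z$, that is, when $z$ is a child of $y$ in $\T$.
\end{proof}

\section{Rouquier complexes}
In this section we give the constructions and state the results. Throughout, $\uom=\sigma_{s_1}^{e_1}\cdots\sigma_{s_n}^{e_n}$ is a braid word and $e=e_1+\dots+e_n$.

\subsection{Gaussian summands and minimal complexes}
Following \cite{Mal}, a summand of a complex is \emph{Gaussian} if its inclusion and projection are inverse homotopy equivalences. Suppose that a bounded complex is $A\oplus U\oplus V$ as a graded object, and that the component $d_{VU}\colon U\to V$ of its differential is invertible. Then $A$, with differential
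\begin{equation}\label{eq_gauss}
d_{AA}-d_{AU}\,d_{VU}^{-1}\,d_{VA},
\end{equation}
is a Gaussian summand. This is Gaussian elimination \cite{BN}, performed in each cohomological degree in turn.

In the setting of \S\ref{ss_real}, a complex is \emph{minimal} if every $\Mult_y$ kills its differential. Each bounded complex $X$ has a minimal Gaussian summand, unique up to isomorphism \cite[\S6.1]{EWHodge}. The multiplicity space of $B_y$ in it is the cohomology of $\Mult_yX$.

Let $\Lambda$ be the free $\mathbb Z[h^{\pm1},v^{\pm1}]$-module on symbols $[y]$, for $y\in\T$. We want to compute
\[
P_{\uom}=\sum_{y\in\T}\sum_{q,k}m_{y,q,k}\,h^qv^k\,[y]\in\Lambda,
\]
where $m_{y,q,k}$ is the multiplicity of $B_y(k)$ in degree $q$ of the minimal complex of $F^\bullet_{\uom}$. We abbreviate
\[
\xi=hv,\qquad u=h^{-1}v^{-2}.
\]

\subsection{Tight representatives}\label{ss_tight}
Here $\Bbbk$ is arbitrary. A word in $S$ \emph{absorbs} $s$ if it has an occurrence of $s$ followed only by letters $t$ with $m_{st}=2$. For $I\subset\{1,\dots,n\}$, the \emph{word of $I$} is formed by the $s_i$ with $i\in I$, and $B_I$ is its Bott--Samelson object.

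\begin{dfn}
A position $j$ is \emph{absorbed} by $I$ if the word of $I\cap\{1,\dots,j-1\}$ absorbs $s_j$. The set $I$ is \emph{tight} if it absorbs none of its elements. A position is \emph{free} if it is neither in $I$ nor absorbed. We put
\[
q(I)=\sum_{j\text{ free}}e_j,\qquad a(I)=\sum_{j\text{ absorbed}}e_j,\qquad
T^q_{\uom}=\bigoplus_{\substack{I\text{ tight}\\ q(I)=q}}B_I\big(q-a(I)\big).
\]
\end{dfn}

We define the differential by induction on $n$, starting from $\un$. Let $s=s_n$, and let $(X,d)$ be the complex for the first $n-1$ letters. Write $X=YB_s\oplus Z$ as a graded object. Here $YB_s$ collects the summands whose word absorbs $s$, with the last $s$ moved to the right end by four-valent vertices. Let $j\colon Z\to X$ and $r\colon X\to Z$ be the inclusion and projection. Position $n$ is absorbed, chosen or free, and so
\[
T^\bullet_{\uom}=X'\oplus Z(e_n)[-e_n],\qquad\text{where } X'=YB_s(-e_n)\oplus ZB_s.
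\]
Put $\hat d=d\otimes\id_{B_s}$. The maps $i\colon X'\to XB_s$ and $p\colon XB_s\to X'$, and a map $\theta$ between $X$ and $XB_s$, are given by the following table. We omit identity tensor factors on the left.
\[
\begin{array}{c|ccc}
 & i & p & \theta\\ \hline
e_n=1 & \iota\oplus\id & \nabla\oplus\id & \Delta\oplus0\colon X(1)\to XB_s\\
e_n=-1 & \Delta\oplus\id & \pi\oplus\id & \nabla\oplus 0\colon XB_s\to X(-1)
\end{array}
\]
The differential of $T^\bullet_{\uom}$ is, for $e_n=1$ and $e_n=-1$ respectively,
\begin{equation}\label{eq_diff}
\begin{pmatrix}p\hat d i& p\hat d\theta dj\\ r\epsilon i&-rdj\end{pmatrix},
\qquad
\begin{pmatrix}p\hat d i& p\eta j\\ rd\theta\hat d i&-rdj\end{pmatrix}.
\end{equation}

For comparison, recall the terms of Maltoni's complex \cite[\S2.6]{Mal}. Let $\ux^*$ be the word $\ux$ with each run of equal letters shortened to one letter. Then
\begin{equation}\label{eq_mal}
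R^q_{\uw}=\bigoplus_{\ux}B_{\ux^*}\big(q+\ell(\ux^*)-\ell(\ux)\big),
\end{equation}
where $\ux$ runs over the distinct subwords of $\uw=s_1\cdots s_n$ of length $n-q$.

\begin{thm}\label{thm_tight}
Let $\uom$ be any braid word.
\begin{enumerate}
\item $T^\bullet_{\uom}$ is a complex and a Gaussian summand of $F^\bullet_{\uom}$.
\item If $\uom$ is positive, the tight sets inject into the subwords of $\uw$. If in addition no $m_{st}$ equals $2$, then $T^q_{\uom}\cong R^q_{\uw}$ for all $q$.
\item Suppose that $m_{st}\in\{2,\infty\}$ for $s\neq t$, and that no generator occurs in $\uom$ with both signs. Among bounded complexes homotopy equivalent to $F^\bullet_{\uom}$ whose terms are sums of shifted Bott--Samelson objects of reduced words, $T^\bullet_{\uom}$ has the fewest summands.
\end{enumerate}
\end{thm}

\subsection{Strings}\label{ss_strings}
Let $a=\sum a(y)[y]\in\Lambda$ and let $r\in S\cup\{\circ\}$. Put
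\[
a|_r=\sum_{y\text{ of color }r}a(y)[y],\qquad
\nu_r(a)=\sum_{y\text{ of color }r}\Big(\sum_{z\sim y}a(z)\Big)[y].
\]
Let $\bar a$ be obtained by inverting $h$ and $v$. Maxima in $\Lambda$ are taken separately for the coefficient of each $h^qv^k[y]$.

A \emph{string} is a finite sequence $\ba=((r_1,a_1),\dots,(r_m,a_m))$ of colors $r_k$ and elements $a_k\in\Lambda$. Its \emph{sum} is $\Sigma\ba=a_1+\dots+a_m$. A dot denotes concatenation.

\begin{dfn}
We define three operations on strings.
\begin{enumerate}
\item \emph{Peeling} a color $r$. Put $A_k=a_k+\dots+a_m$ and $A_{m+1}=c_{m+1}=0$. For $k=m,\dots,1$, let $c_k=c_{k+1}$ if $r_k\ne r$, and otherwise let
\begin{equation}\label{eq_max}
c_k=\max\big\{c_{k+1},\ A_k|_r-\xi\,\nu_r(A_k)+\xi^2A_{k+1}|_r\big\}.
\end{equation}
Then $\peel_r\ba=(c_1,\ba')$, where $\ba'$ has entries $(r_k,a_k-c_k+c_{k+1})$.
\item \emph{Reversal.} The empty string is its own reversal. Otherwise let $(c,\ba')=\peel_{r_m}\ba$, let $\ba''$ be $\ba'$ without its last entry, and put $\ba^*=(r_m,\bar c)\cdot(\ba'')^*$.
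\item \emph{Twisting} by $s\in S$. Let $(c,\ba')=\peel_s\ba$ and $(c',\bb)=\peel_s((\ba')^*)$. Put
\[
g=\xi\,\nu_s(\Sigma\bb)-(1+\xi^2)(\Sigma\bb)|_s-\xi^2c',
\]
\[
\Theta_{s,1}\ba=(s,uc)\cdot\big((s,g)\cdot\bb\big)^*,\qquad
\Theta_{s,-1}\ba=\big(\Theta_{s,1}(\ba^*)\big)^*.
\]
\end{enumerate}
\end{dfn}

\begin{thm}\label{thm_string}
Let $\ba_0$ be the string with the single entry $(\circ,[1])$. For every Coxeter system and every braid word,
\[
P_{\uom}=\xi^{e}\;\Sigma\big(\Theta_{s_n,e_n}\cdots\Theta_{s_1,e_1}\ba_0\big).
\]
In particular, if $W$ is universal, this gives all terms of the minimal complex.
\end{thm}

Each twist adds two entries to the string. Hence the formula uses $O(n^3)$ linear operations and maxima in $\Lambda$.

\begin{exa}
Let $m_{st}=\infty$ and $\uom=\sigma_s\sigma_t\sigma_s^{-1}\sigma_t^{-1}$. Then
\[
P_{\uom}=\xi^{-1}\big([s]+[sts]\big)+\big([1]+[st]+[ts]+[stst]\big)+\xi\big([t]+[tst]\big).
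\]
\end{exa}

\subsection{Marked walks}\label{ss_walks}
Let $W$ be universal and $\uom$ positive. For $t\in S$ and $p\in\{0,\dots,n,\infty\}$, let $t(p)$ be the least $j>p$ with $s_j=t$, or $\infty$ if there is none. A \emph{state} is a triple $(y,p,p')$ with $y\in\T$ and $p<p'$ in $\{0,\dots,n,\infty\}$.

Given a state with $y$ of color $s\in S$, list the letters $t\ne s$ with $t(p)<p'$ as $t_1,\dots,t_k$, in increasing order of $t(p)$. Put
\[
p_0=s(p),\quad p_i=s(t_i(p)),\qquad p'_0=s(p'),\quad p'_i=s(t_i(p')),
\]
and $l_i=\min(p'_1,\dots,p'_i)$. The following moves are allowed whenever their result is a state.
\begin{enumerate}
\item A \emph{step}, of weight $\xi^{-1}$, goes to $(z,t(p),t(p'))$, where $z\sim y$ has color $t\in S$. It is \emph{outward} if $z$ is a child of $y$, and \emph{inward} otherwise.
\item A \emph{pause}, of weight $u$, goes to $(y,p_0,p_1)$ if $k\ge1$, and to $(y,p_0,p'_0)$ if $k=0$.
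\item There are $k$ \emph{loops}, each of weight $\xi^{-2}$. The first goes to $(y,p'_0,l_k)$. For $2\le i\le k$, the $i$-th goes to $(y,p_i,\max(p'_i,l_{i-1}))$.
\end{enumerate}
At the root only steps are allowed.

\begin{dfn}
A \emph{marked walk} is a sequence of moves from $(1,0,\infty)$ to a state of the form $(y,p,\infty)$, in which no outward step is immediately followed by an inward step. Its weight is $[y]$ times the product of the weights of its moves.
\end{dfn}

\begin{thm}\label{thm_walk}
If $W$ is universal and $\uom$ is positive, then $\xi^{-n}P_{\uom}$ is the sum of the weights of all marked walks.
\end{thm}

\begin{exa}
For $\uw=ssttss$ there are $25$ marked walks, and
\begin{align*}
\xi^{-6}P_{\uom}={}&[1]+\big(\xi^{-1}+\xi^{-3}(2u+2u^2+u^3)\big)[s]+\xi^{-1}(1+u)[t]\\
&+\xi^{-2}(1+u)^2\big([st]+[ts]\big)+\xi^{-3}(1+u)^3[sts].
\end{align*}
The $23$ Bott--Samelson objects of $R^\bullet_{\uw}$ have $31$ indecomposable summands.
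\end{exa}

\subsection{Outside the tree}
Let $S=\{s,s',t,t'\}$, with $m_{ss'}=m_{tt'}=2$ and the other four labels infinite. Suppose that the block
\[
Q=\begin{pmatrix}\partial_s\alpha_t&\partial_s\alpha_{t'}\\ \partial_{s'}\alpha_t&\partial_{s'}\alpha_{t'}\end{pmatrix}
\]
of the Cartan matrix has negative entries.

\begin{pro}\label{pro_limit}
In degree $2$ of the minimal complex of $\sigma_s^2\sigma_{s'}^2\sigma_t\sigma_{t'}\sigma_s^2\sigma_{s'}^2$, the multiplicity of $B_{ss'}(-2)$ is $2-\operatorname{rank}Q$.
\end{pro}

This number is $1$ if all entries of $Q$ are $-2$, and it is $0$ if one entry is changed to $-3$. Both cases occur for symmetric Kac--Moody realizations of this same group. So no formula depending only on the Coxeter system and the braid can extend Theorem \ref{thm_string} to all $y\in W$.

Section \ref{sec_rigid} interprets the operations on strings, and Section \ref{sec_proofs} contains the proofs of the four statements above.

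\section{Rigid modules on the tree}\label{sec_rigid}
\subsection{Modules}
Consider a finite-dimensional bigraded real vector space $M=\bigoplus_{y\in\T}M_y$, with maps $M_y\to M_z$ of bidegree $(1,1)$ for all $y\sim z$. Let $d_M$ be the sum of these maps. With $N_y=\bigoplus_{z\sim y}M_z$, they assemble into
\[
M_y\xrightarrow{\ \out_y\ }N_y\xrightarrow{\ \inn_y\ }M_y .
\]
We call $M$ a \emph{module} if $\inn_y\out_y=0$ for all $y$. These are the preprojective relations of $\T$. The character $\ch M\in\Lambda$ records bidegree $(q,k)$ as $h^qv^k$, so the structure maps multiply degrees by $\xi$. The dual module $DM$ has the transposed maps and character $\overline{\ch M}$.

For a color $r$, let $\soc_rM$ be the sum of the $\ker\out_y$ over the vertices of color $r$. Let $\rad_rM$ be obtained from $M$ by replacing $M_y$ with $\im\inn_y$ at those vertices. Both are submodules. Put $\tp_rM=M/\rad_rM$. Then
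\begin{equation}\label{eq_dual}
\soc_rDM=D\tp_rM,\qquad DM/\soc_rDM=D\rad_rM.
\end{equation}

\subsection{Rigidity}
For modules $L,M$, let $C(L,M)$ be the complex
\[
\bigoplus_y\Hom(L_y,M_y)\to\bigoplus_{y}\bigoplus_{z\sim y}\Hom(L_y,M_z)\to\bigoplus_y\Hom(L_y,M_y)
\]
in degrees $0,1,2$, where linear maps of all bidegrees are allowed. The first differential is $f\mapsto d_Mf-fd_L$. The second takes $g$ to the diagonal blocks of $d_Mg+gd_L$. Up to signs this is the complex of \cite{CB}.

Its $H^0$ is the space of module maps $L\to M$. The trace pairing identifies the dual of its $H^2$ with the families $f_y\colon M_y\to L_y$ such that $d_Lf+fd_M=0$. Multiplying $f_y$ by $(-1)^{\ell(y)}$, we get
\begin{equation}\label{eq_cy}
H^2C(L,M)^*\cong H^0C(M,L).
\end{equation}
We call $M$ \emph{rigid} if $H^1C(M,M)=0$. The first part of the next lemma is a case of Mukai's lemma.

\begin{lem}\label{lem_rigid}
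Let $M$ be rigid.
\begin{enumerate}
\item The modules $DM$, $\rad_rM$ and $M/\soc_rM$ are rigid.
\item At each vertex $y$, either $\ker\out_y\subset\im\inn_y$ or $\ker\inn_y=\im\out_y$.
\end{enumerate}
\end{lem}
\begin{proof}
(\textit{i}) For $DM$, transpose all maps. Now put $L=\rad_rM$ and $L'=\tp_rM$. The maps $\inn_y$ of $L$ are onto at color $r$, so $H^0C(L,L')=0$. By \eqref{eq_cy}, also $H^2C(L',L)=0$. Let $C'\subset C(M,M)$ consist of the maps preserving $L$. There are exact sequences
\begin{gather*}
0\to C'\to C(M,M)\to C(L,L')\to0,\\
0\to C(L',L)\to C'\to C(L,L)\oplus C(L',L')\to0.
\end{gather*}
The first gives $H^1C'=0$, and then the second gives $H^1C(L,L)=0$. The case of $M/\soc_rM$ follows from \eqref{eq_dual}.

(\textit{ii}) A vector in $\ker\out_y\setminus\im\inn_y$ spans an ungraded direct summand $L$ of $M$. Then $\ker\inn_y/\im\out_y=H^1C(L,M)$ is a summand of $H^1C(M,M)=0$.
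\end{proof}

\subsection{Strings of a module}
Given colors $r_1,\dots,r_m$, put $M^{(1)}=M$ and $M^{(k+1)}=M^{(k)}/\soc_{r_k}M^{(k)}$. If $M^{(m+1)}=0$, we call the sequence of pairs $(r_k,\ch\soc_{r_k}M^{(k)})$ a \emph{string of $M$}. Its sum is $\ch M$.

\begin{pro}\label{pro_peel}
Let $\ba$ be a string of a rigid module $M$, and let $\peel_r\ba=(c,\ba')$. Then $c=\ch\tp_rM$, and $\ba'$ is a string of $\rad_rM$. Moreover $\ba^*$ is a string of $DM$.
\end{pro}
\begin{proof}
Each $M^{(k)}$ is rigid and has character $A_k$. We show that $c_k=\ch\tp_rM^{(k)}$, by descending induction on $k$. Dividing by a socle of another color does not change $\tp_r$, so assume $r_k=r$.

Fix a vertex $y$ of color $r$, and let $\inn$ and $\out$ be the maps of $M^{(k)}$ at $y$. The top of $M^{(k+1)}$ at $y$ is $M^{(k)}_y/(\im\inn+\ker\out)$. So, coefficientwise,
\[
\ch\coker\inn\ge c_{k+1}(y),
\]
with equality if $\ker\out\subset\im\inn$. Also $\im\out\subset\ker\inn$, and $\im\out$ has character $\xi A_{k+1}(y)$. Hence
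\begin{align*}
\ch\coker\inn&=A_k(y)-\xi\big(\nu_r(A_k)(y)-\ch\ker\inn\big)\\
&\ge A_k(y)-\xi\,\nu_r(A_k)(y)+\xi^2A_{k+1}(y),
\end{align*}
with equality if $\ker\inn=\im\out$. By Lemma \ref{lem_rigid}, one of the two bounds is attained. This is \eqref{eq_max}.

The socle of a submodule is its intersection with the socle, and a surjection maps $\rad_r$ onto $\rad_r$. Thus $(\rad_rM)^{(k)}\cong\rad_r(M^{(k)})$, which has character $A_k-c_k$. So $\ba'$ is a string of $\rad_rM$.

Finally take $r=r_m$. As $M^{(m)}$ is supported in color $r$, we have $\rad_rM^{(m)}=0$, so the last entry of $\ba'$ vanishes. The claim on $\ba^*$ now follows from \eqref{eq_dual} by induction on $m$.
\end{proof}

\subsection{Twists of a module}
Let $s\in S$. We say that a module $M'$ is an \emph{$s$-twist} of $M$ if it has the same spaces and maps away from the vertices of color $s$, while at each such vertex
\begin{gather*}
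M'_y=\xi^{-1}\ker\inn_y\ \oplus\ u\coker\inn_y,\\
\out'_y=(\text{inclusion},\,0),\qquad \inn'_y=(\out_y\inn_y,\,*).
\end{gather*}
The monomials denote shifts of the bigrading, and $*$ is unspecified.

\begin{pro}\label{pro_twist}
Let $M'$ be an $s$-twist of $M$, and suppose that both are rigid. If $\ba$ is a string of $M$, then $\Theta_{s,1}\ba$ is a string of $M'$.
\end{pro}
\begin{proof}
Let $K=\rad_sM/\soc_s(\rad_sM)$ and $L=M'/\soc_sM'$. At a vertex $y$ of color $s$ we have $L_y=\xi^{-1}\ker\inn_y$. The outgoing maps identify both $K_y$ and $(\rad_sL)_y$ with the image of $\out_y\inn_y$ in $N_y$. Hence $\rad_sL\cong K$.

We use the notation of \S\ref{ss_strings}. By Proposition \ref{pro_peel} and \eqref{eq_dual}, the string $\bb$ is a string of $DK$, and $\ch D\rad_sM=\Sigma\bb+c'$. Since
\[
(\ch L)|_s=\xi^{-1}\nu_s(\ch M)-\xi^{-2}(\ch\rad_sM)|_s,
\]
we obtain $\ch DL-\ch DK=g$. But $DL/\soc_sDL\cong DK$, so $(s,g)\cdot\bb$ is a string of $DL$. This module is rigid because $M'$ is. So $((s,g)\cdot\bb)^*$ is a string of $L$. It remains to observe that $\ch\soc_sM'=u\ch\tp_sM=uc$.
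\end{proof}

\section{Reducing and minimizing Rouquier complexes}\label{sec_proofs}
\subsection{Proof of Theorem \ref{thm_tight}}
(\textit{i}) Keep the notation of \S\ref{ss_tight}. By induction, $XF_s^{e_n}$ is a Gaussian summand of $F^\bullet_{\uom}$. After changing signs on summands, it is $XB_s\oplus X(e_n)[-e_n]$ with differential
\[
\begin{pmatrix}\hat d&0\\ \epsilon&-d\end{pmatrix}\quad(e_n=1),\qquad
\begin{pmatrix}\hat d&\eta\\ 0&-d\end{pmatrix}\quad(e_n=-1).
\]

If $e_n=1$, split $YB_sB_s$ by the first isomorphism of Lemma \ref{lem_split}. Let $U$ be the image of $\Delta$, and let $V$ be the copy of $YB_s$ in $X(1)[-1]$. Then $d_{VU}=\id$. On the complement $A=X'\oplus Z(1)[-1]$ we have $d_{VA}=(0,-dj)$, followed by the projection to $V$, because $(\id\otimes\epsilon)\iota=0$. The components of $d_{AU}$ are $p\hat d\Delta$ and $0$. So \eqref{eq_gauss} is the first matrix in \eqref{eq_diff}.

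If $e_n=-1$, use the second isomorphism. Let $U$ be the copy of $YB_s$ in $X(-1)[1]$, and let $V$ be the image of $\id\otimes\eta$ in $YB_sB_s$. Again $d_{VU}=\id$. Now $d_{VA}=(\theta\hat di,0)$. The components of $d_{AU}$ are $0$ and $-rd$, because $\pi(\id\otimes\eta)=0$. This gives the second matrix.

(\textit{ii}) Call $J\subset\{1,\dots,n\}$ \emph{primary} if it contains every position that carries the same letter as the nearest element of $J$ to its left. Each subword is the word of exactly one primary set, namely its rightmost occurrence \cite[\S4.5]{Mal}. For tight $I$, let $J$ be the union of $I$ and its absorbed positions. Then $J$ is primary. We recover $I$ by reading $J$ from the left and keeping the positions not absorbed by those already kept. This gives the injection.

If no $m_{st}$ equals $2$, every primary set $J$ arises, with $I$ the set of first positions of its runs. If $J$ has word $\ux$, then $I$ has word $\ux^*$, with $q(I)=n-\ell(\ux)$ and $a(I)=\ell(\ux)-\ell(\ux^*)$. This agrees with \eqref{eq_mal}.

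(\textit{iii}) In such a group a set is tight exactly when its word is reduced, and reduced words for the same element differ by commutations. Extend scalars to a residue field of $\Bbbk$. The classes of the $B_{\uy}(k)$, with one reduced word $\uy$ for each $y\in W$, form a $\mathbb Z$-basis of the Hecke algebra. The Euler characteristic is a homotopy invariant, so it suffices to show that no terms of $T^\bullet_{\uom}$ cancel in it. The summand indexed by $I$ has shift
\[
k=q(I)-a(I)=2q(I)-e+\sum_{i\in I}e_i .
\]
By the assumption on signs, the last sum depends only on the element $y$ expressed by $I$. So $y$ and $k$ determine the cohomological degree $q(I)$. \qed

\subsection{The zigzag quotient}
From now on we are in the setting of \S\ref{ss_real}. Let $\D^s$ be the category of singular Soergel $(R,R^s)$-bimodules. Let $\Res_s\colon\D\to\D^s$ be restriction, and let $\Ind_s=-\otimes_{R^s}R(1)$. We use the following facts \cite{Wil}, in the normalization of \cite[\S\S3--4]{Pat}.

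The indecomposable objects of $\D^s$ are the shifts of objects $B^s_y$, which we index by the $y\in W$ with $ys<y$. They satisfy \eqref{eq_hom}, and $\Ind_sB^s_y\cong B_y$. We have
\[
\Ind_s\Res_s\cong-\otimes B_s,\qquad \Res_s\Ind_s\cong(1)\oplus(-1).
\]
The functors $\Ind_s(-1)$ and $\Ind_s(1)$ are left and right adjoint to $\Res_s$. The counit of the first adjunction is $\epsilon$, and the unit of the second is $\eta$.

Let $\Z^s$ be the quotient of $\D^s$ by the objects $B^s_y(k)$ with $y\notin\T$ and by all morphisms of positive degree between the $B^s_y$. It is semisimple. Let $\Z$ be the quotient of $\D$ by the morphisms $f$ such that $\Mult_1f=0$ and $\Res_sf=0$ in $\Z^s$ for all $s$. By Lemma \ref{lem_tree}, $B_z$ vanishes in $\Z$ for $z\notin\T$. We write $\Hom^\bullet$ for morphisms of all degrees.

\begin{pro}\label{pro_zigzag}
The category $\Z$ has the following properties.
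\begin{enumerate}
\item The right action of $\D$ descends to $\Z$. Naturally in $A$, the dots $AB_s(-1)\to A$ and $A\to AB_s(1)$ are the evaluation and coevaluation maps
\[
\bigoplus_y\Hom^\bullet_{\Z}(B_y,A)\otimes B_y\to A,\qquad
A\to\bigoplus_y\Hom^\bullet_{\Z}(A,B_y)^*\otimes B_y,
\]
where $y$ runs over the vertices of color $s$.
\item The morphisms between the $B_y$, for $y\in\T$, have a basis consisting of the identities, maps $f_{zy}\colon B_y\to B_z(1)$ for $y\sim z$, and maps $x_y\colon B_y\to B_y(2)$ for $y\neq1$. We have $f_{yz}f_{zy}=x_y$ for $y\ne1$. All other products of two basis elements of positive degree vanish.
\end{enumerate}
\end{pro}
\begin{proof}
(\textit{i}) Restriction descends by definition. For induction, let $g\colon B^s_y\to B^s_z(k)$ vanish in $\Z^s$. We must show that $\Ind_sg=0$ in $\Z$. We may assume $y,z\in\T$ and $k>0$. Clearly $\Mult_1\Ind_sg=0$, and $\Res_s\Ind_sg=g(1)\oplus g(-1)$ vanishes in $\Z^s$. For $t\ne s$, Lemma \ref{lem_tree} shows that $\Res_tB_y$ and $\Res_tB_z$ are sums of unshifted simple objects of $\Z^t$. So there is no nonzero map of degree $k$ between them.

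Thus both functors descend, together with their adjunctions. Decomposing $\Res_sA$ in the semisimple category $\Z^s$ turns the counit into evaluation and the unit into coevaluation.

(\textit{ii}) Polynomials of positive degree vanish on $\un$ in $\Z$. The dimensions of the other morphism spaces follow from the adjunctions and Lemma \ref{lem_tree}. For $y\ne1$, the adjunctions and semisimplicity give an isomorphism
\[
\Hom_{\Z}(A,B_y(1))\cong\Hom_{\Z}(B_y(-1),A)^*,
\]
natural in $A$. By naturality, the pairing of two maps depends only on their composite. So $f_{yz}f_{zy}\ne0$. Now move away from the root: at $y$, define $x_y$ using the parent of $y$, and then rescale $f_{zy}$ for each child $z$. The remaining products lie in zero spaces.
\end{proof}

In particular $\Z$ has a contravariant involution $\vee$ which fixes each $B_y$ and $x_y$, reverses shifts, and exchanges $f_{zy}$ with $f_{yz}$. Put $G_s=F_s(-1)[1]$ and $G_s^{-1}=F_s^{-1}(1)[-1]$. They act as inverse equivalences on the bounded homotopy category of $\Z$. The complex $XG_s$ is the cone of evaluation. Since $\vee$ exchanges evaluation and coevaluation,
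\begin{equation}\label{eq_neg}
XG_s^{-1}\cong(X^\vee G_s)^\vee .
\end{equation}

\subsection{The linear part of a complex}
A bounded minimal complex over $\Z$ has the form $X=\bigoplus_yM_y\otimes B_y$. The $M_y$ are bigraded, and the differential is
\[
\sum_{y\sim z}d_{zy}\otimes f_{zy}+\sum_{y\ne1}\tau_y\otimes x_y .
\]
Let $M(X)$ consist of the spaces $M_y$ and the maps $d_{zy}$. Its character is a homotopy invariant of $X$, and $M(X^\vee)=DM(X)$. Call $X$ \emph{exceptional} if $\dim M_1=1$ and the identity spans its endomorphisms, of all bidegrees, in the homotopy category.

\begin{lem}\label{lem_exc}
If $X$ is exceptional, then $M=M(X)$ is a rigid module.
\end{lem}
\begin{proof}
For $y\ne1$, the coefficient of $x_y$ in the square of the differential is $\inn_y\out_y$, which is therefore zero. At the root this map vanishes because it has nonzero bidegree and $\dim M_1=1$.

Write $C^i=C^i(M,M)$. By Proposition \ref{pro_zigzag}, the endomorphism complex of $X$ is $C^0\oplus C^1\oplus\bar C^2$, where $\bar C^2$ is $C^2$ without the summand at the root. Its differential is that of $C(M,M)$, up to Koszul signs, plus a map $C^0\to\bar C^2$ coming from the $\tau_y$. To remove the signs, precompose each element of $C^i$ of cohomological degree $j$ with $\kappa^{i+j}$, where $\kappa$ acts on $M$ by $(-1)^q$ in cohomological degree $q$.

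A cocycle $g\in C^1$ thus gives a cocycle of the endomorphism complex. It equals $\lambda\id$ plus the boundary of some $f$. Comparing components in $C^1$ shows that $g$ is the boundary, in $C(M,M)$, of the $C^0$-component of $f$.
\end{proof}

\begin{lem}\label{lem_cone}
If $X$ is exceptional, then $XG_s$ is homotopy equivalent to an exceptional minimal complex $X'$ such that $M(X')$ is an $s$-twist of $M(X)$.
\end{lem}
\begin{proof}
For $y$ of color $s$ we have
\[
\Hom^\bullet_{\Z}(B_y,X)=M_y\!\id\ \oplus\ N_y\ \oplus\ M_yx_y .
\]
The differential has components $\out_y$ from the first summand to the second, $\inn_y$ from the second to the third, and $\tau_y$ from the first to the third. In the cone of evaluation these maps change sign, and $M_y\!\id\otimes B_y$ maps identically to $M_y\otimes B_y\subset X$.

Eliminate these pairs. What remains at $y$ is $(\xi^{-1}N_y\oplus uM_y)\otimes B_y$. By \eqref{eq_gauss}, the components of degree at most $1$ in the new differential are:
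\begin{itemize}
\item the map $-\inn_y\colon N_y\to M_y$, of degree $0$;
\item from $y$ to its neighbors, the map $(\id,0)\colon N_y\oplus M_y\to N_y$ given by evaluation;
\item from the neighbors to $y$, the map $(\out_y\inn_y,\tau_y\inn_y)\colon N_y\to N_y\oplus M_y$;
\item the old maps between vertices of other colors.
\end{itemize}
Next eliminate a graded complement of $\ker\inn_y$ against $\im\inn_y$. This time both $d_{AU}$ and $d_{VA}$ have positive degree, so the correction in \eqref{eq_gauss} has degree at least $2$. The result $X'$ is minimal, and its components of degree $1$ are those of an $s$-twist. It is exceptional because $G_s$ acts as an equivalence and $M_1$ has not changed.
\end{proof}

\subsection{Proof of Theorem \ref{thm_string}}
We claim that the image of $G_{s_1}^{e_1}\cdots G_{s_n}^{e_n}$ in $\Z$ is homotopy equivalent to an exceptional minimal complex $X$ such that $\Theta_{s_n,e_n}\cdots\Theta_{s_1,e_1}\ba_0$ is a string of $M(X)$. For $n=0$ take $X=\un$. For a positive letter, the inductive step is Lemmas \ref{lem_exc} and \ref{lem_cone} together with Proposition \ref{pro_twist}. For a negative letter, apply the same results to the exceptional complex $X^\vee$, and use \eqref{eq_neg} and the last part of Proposition \ref{pro_peel}.

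On the other hand, the minimal complex of $F^\bullet_{\uom}$ stays minimal in $\Z$, where it keeps exactly its summands indexed by $\T$. It is homotopy equivalent there to $X(e)[-e]$. Hence $P_{\uom}=\xi^e\ch M(X)$. \qed

\subsection{A complex of walks}
Now let $W$ be universal and $\uom$ positive. A \emph{cap} is a map $B_sB_tB_s\to B_s$, with $t\ne s$, given by a dot on $t$ followed by $\nabla$, and tensored with identities on both sides.

We use the main theorem of \cite[\S2.6]{Mal} in the following form. The complex $F^\bullet_{\uom}$ is homotopy equivalent to a complex with terms \eqref{eq_mal}, whose differential has one component for each word obtained from $\ux$ by deleting a letter. If the letter is the middle one in a factor $sts$ with $t\ne s$, the component is a cap, with sign $(-1)^i$ when $i$ letters precede the deleted one. The other components have positive degree as maps of Bott--Samelson objects.

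A \emph{lazy walk} on $\T$ is a sequence of moves, each of which either goes to a neighbor or \emph{rests} in place. No move may end at the root. Its \emph{word} lists the colors of the vertices reached. A \emph{spike} is a move to a child followed at once by the move back.

\begin{lem}\label{lem_lazy}
The complex $\Mult_yR^\bullet_{\uw}$ has a basis indexed by the lazy walks from $1$ to $y$ whose word is a subword of $\uw$. The differential is the sum of all ways of replacing a spike by a rest, with sign $(-1)^i$ when $i$ moves precede the spike. A walk with $j$ rests and $k$ other moves has bidegree $\xi^{n-k}u^j$.
\end{lem}
\begin{proof}
Let $\uz$ be a reduced word. By Lemma \ref{lem_tree}, $B_{\uz}$ is a sum of unshifted indecomposables, with one copy of $B_y$ for each walk $\gamma$ from $1$ to $y$ with word $\uz$. In particular, only the caps in the differential survive under $\Mult_y$.

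Removing spikes one at a time turns $\gamma$ into the shortest walk to $y$. Let $\varphi_\gamma\colon B_{\uz}\to B_y$ be the corresponding composite of caps, followed by a fixed projection $B_{\uy}\to B_y$. Caps at different spikes commute, by associativity of $\nabla$. So the order of removal does not matter.

By Elias and Libedinsky \cite{EL}, the morphisms of degree $0$ between Bott--Samelson objects of reduced words are spanned by Temperley--Lieb diagrams, that is, by composites of caps followed by composites of upside-down caps. The projection to $B_y$ kills those that factor through a word shorter than $\uy$. So the $\varphi_\gamma$ span $\Hom(B_{\uz},B_y)=(\Mult_yB_{\uz})^*$, and they form a basis by counting. Precomposing $\varphi_\gamma$ with a cap inserts a spike in $\gamma$. Now take dual bases, and identify walks with word $\ux^*$ with lazy walks with word $\ux$. The bidegrees are read from \eqref{eq_mal}.
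\end{proof}

We also need a fact about representations of the quiver $0\to1\to\dots\to n$. For $a\le b$ in $\{0,\dots,n,\infty\}$, let $[a,b)$ be the representation with $\RR$ at the vertices $a\le x<b$, joined by identity maps.

\begin{lem}\label{lem_int}
Let $k\ge1$ and $p_0\le p_1\le\dots\le p_k\le p'_0\le\min(p'_1,\dots,p'_k)$. Put $l_i=\min(p'_1,\dots,p'_i)$. The sum of the natural maps $\bigoplus_{i=1}^k[p_i,p'_i)\to[p_0,p'_0)$ has cokernel $[p_0,p_1)$ and kernel
\[
[p'_0,l_k)\oplus\bigoplus_{i=2}^k\big[p_i,\max(p'_i,l_{i-1})\big).
\]
\end{lem}
\begin{proof}
The cokernel is clear. Let $g_i$ be the generator of the $i$-th interval. For $2\le i\le k+1$, choose $j(i)<i$ with $p'_{j(i)}=l_{i-1}$ and $j(i)\geq 1$. The vectors $g_{j(k+1)}$ and $g_i-g_{j(i)}$, for $2\le i\le k$, define a map from the displayed sum to the kernel.

At a vertex $x<p'_0$, the $g_i-g_{j(i)}$ with $p_i\le x$ form a basis of the kernel, by triangularity. At a vertex $x\ge p'_0$ the map is onto, because our $k$ vectors span all the $g_i$. The dimensions agree there, because the right endpoints of the displayed intervals are a permutation of $p'_1,\dots,p'_k$.
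\end{proof}

\subsection{Proof of Theorem \ref{thm_walk}}
Replace every rest and every spike of a lazy walk by a \emph{slot}. The result is its \emph{skeleton}: a sequence of steps and slots in which no outward step is immediately followed by an inward one. The lazy walks with a given skeleton are obtained by filling each slot independently. At a vertex of color $s$, a slot is filled by a rest or by a spike of any color $t\ne s$. The complex of Lemma \ref{lem_lazy} is a direct sum over skeletons.

For a skeleton $\beta$ starting at any vertex $y$, let $K_\beta(p)$ be the complex spanned by the fillings whose word is a subword of $s_{p+1}\cdots s_n$. Its differential is as in Lemma \ref{lem_lazy}, and so is its grading, without the factor $\xi^n$. Put $K_\beta(\infty)=0$, and $K_\beta(p,p')=K_\beta(p)/K_\beta(p')$ for $p\le p'$.

Let $(y,p,p')$ be a state in which $p'$ is $\infty$ or a position carrying the color of $y$. This condition is preserved by all moves. We claim that the character of the cohomology of $K_\beta(p,p')$ is the total weight of the sequences of moves which start at this state, end with third entry $\infty$, and become $\beta$ when pauses and loops are replaced by slots. The theorem follows by taking the state $(1,0,\infty)$ and summing over $\beta$.

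We use induction on the length of $\beta$. If $\beta$ is empty, then $K_\beta(p,p')$ is $\RR$ for $p'=\infty$ and zero otherwise. If not, let $\beta'$ be $\beta$ without its first entry. When that entry is a step to color $t$, the complex $K_\beta(p,p')$ is $K_{\beta'}(t(p),t(p'))$ shifted by $\xi^{-1}$, as required.

Suppose that the first entry is a slot, at color $s$. Then $K_\beta(p,p')$ is, up to signs and a shift by $u$, the cone of the natural map
\begin{equation}\label{eq_slot}
\bigoplus_{t\ne s}K_{\beta'}\big(s(t(p)),s(t(p'))\big)\longrightarrow K_{\beta'}\big(s(p),s(p')\big).
\end{equation}
If $t(p)\ge p'$, then $t(p)=t(p')$ and the summand for $t$ vanishes. The other letters are $t_1,\dots,t_k$ of \S\ref{ss_walks}, and
\[
p_0\le p_1\le\dots\le p_k\le p'\le p'_0\le p'_i\qquad(1\le i\le k).
\]
If $k=0$, only the target remains, and it accounts for the pause.

Let $k\ge1$. For a basis element $\gamma$ of $K_{\beta'}(0)$, let $x(\gamma)$ be the largest $x$ with $\gamma\in K_{\beta'}(x)$. The differential does not decrease $x(\gamma)$. So $V\mapsto\bigoplus_\gamma V_{x(\gamma)}\otimes\gamma$ is an exact functor from representations of $0\to\dots\to n$ to complexes. It sends $[a,b)$ to $K_{\beta'}(a,b)$, and the map of Lemma \ref{lem_int} to \eqref{eq_slot}. Quiver representations form a hereditary category, so the cone of that map is isomorphic to $\coker\oplus\ker[1]$ in the derived category. By Lemma \ref{lem_int}, the cokernel gives the pause, with weight $u$. The summands of the kernel give the $k$ loops, with weight $uh^{-1}=\xi^{-2}$. Empty intervals contribute nothing. This proves the claim. \qed

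\subsection{Proof of Proposition \ref{pro_limit}}
By Theorem \ref{thm_tight}, we can replace each of the four factors $F_r^2$, with $r\in\{s,s'\}$, by a complex $B_r(-1)\to B_r(1)\to\un(2)$ in degrees $0,1,2$. The Rouquier complex is then filtered by shifts of complexes $B_AF_tF_{t'}B_{A'}$, where $A,A'\subset\{s,s'\}$ and $B_A$ is the product of the $B_r$ for $r\in A$. We apply $\Mult=\Mult_{ss'}$.

Put $N=\Mult(B_AB_{A'})$. It vanishes unless $A\cup A'=\{s,s'\}$. In that case the usual splitting of $B_rB_r$ gives
\[
N\cong\RR[z_r\mid r\in A\cap A']/(z_r^2),
\]
where $z_r$ acts by placing $\alpha_r/2$ between $B_A$ and $B_{A'}$. A monomial of degree $k$ stands for $B_{ss'}(|A\cap A'|-2k)$. A polynomial of positive degree that can slide to an outer region acts by zero. So $\alpha_t$ and $\alpha_{t'}$, placed in the middle, act by
\[
\lambda=\sum_r\partial_r(\alpha_t)z_r,\qquad \lambda'=\sum_r\partial_r(\alpha_{t'})z_r .
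\]

Let $E\subset\{t,t'\}$. A subexpression of the word of $B_AB_EB_{A'}$ that expresses an element of $\langle s,s'\rangle$ omits the letters of $E$, and its light leaf has dots on them. The double leaves form a basis of morphisms \cite[\S6]{EW}. So every map from $B_AB_EB_{A'}$ to a shift of $B_{ss'}$ factors through these dots, and likewise in the opposite direction. Therefore the dots induce a surjection from $N$ onto $\Mult(B_AB_EB_{A'})$, and an injection of the latter into $N$. Their composite is the product of the roots of $E$. Hence $\Mult(B_AF_tF_{t'}B_{A'})$ is, up to shift, the complex of signed inclusions
\begin{equation}\label{eq_taylor}
\lambda\lambda'N\to\lambda N\oplus\lambda'N\to N .
\end{equation}

Consider a piece of the filtration in which exactly $j$ of the four factors are taken in positive cohomological degree. Adding up the shifts, we see that elements of degree $k$ in \eqref{eq_taylor} stand for $B_{ss'}(2j-2k)$. So the shift $-2$ occurs only for $(j,k)=(1,2)$ and $(j,k)=(0,1)$.

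In the first case the complex is zero unless $A=A'=\{s,s'\}$. Then $\lambda\lambda'\ne0$, since the entries of $Q$ are negative, and we get the exact complex $\RR\to\RR^2\to\RR$. The second case occurs for a single piece. It gives $\RR\lambda\oplus\RR\lambda'\to\RR z_s\oplus\RR z_{s'}$, in cohomological degrees $1$ and $2$, with matrix $Q$. The required multiplicity is the dimension of its cokernel. \qed

\begin{thebibliography}{99}
\bibitem{BN} D.~Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications 16 (2007).
\bibitem{BK} P.~Baumann and J.~Kamnitzer, \emph{Preprojective algebras and MV polytopes}, Represent. Theory 16 (2012).
\bibitem{CB} W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. 122 (2000).
\bibitem{EL} B.~Elias and N.~Libedinsky, \emph{Indecomposable Soergel bimodules for universal Coxeter groups}, Trans. Amer. Math. Soc. 369 (2017).
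\bibitem{EWHodge} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. 180 (2014).
\bibitem{EW} B.~Elias and G.~Williamson, \emph{Soergel calculus}, Represent. Theory 20 (2016).
\bibitem{Gob} T.~Gobet, \emph{Twisted filtrations of Soergel bimodules and linear Rouquier complexes}, arXiv:1601.00339.
\bibitem{IU} A.~Ishii and H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. 71 (2005).
\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).
\bibitem{Kho} M.~Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel bimodules}, Internat. J. Math. 18 (2007).
\bibitem{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002).
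\bibitem{KMMZ} T.~Kildetoft, M.~Mackaay, V.~Mazorchuk and J.~Zimmermann, \emph{Simple transitive 2-representations of small quotients of Soergel bimodules}, arXiv:1605.01373.
\bibitem{KM} H.~Ko and V.~Mazorchuk, \emph{2-representations of small quotients of Soergel bimodules in infinite types}, arXiv:1809.11113.
\bibitem{Li} C.~Li, \emph{The last three T-degrees in triply-graded link homology}, arXiv:2505.14182.
\bibitem{Mal} L.~Maltoni, \emph{Reducing Rouquier complexes}, arXiv:2212.00691.
\bibitem{MalWak} L.~Maltoni, \emph{Infinite dihedral Wakimoto sheaves}, arXiv:2303.16858.
\bibitem{NZ} T.~Nakashima and A.~Zelevinsky, \emph{Polyhedral realizations of crystal bases for quantized Kac--Moody algebras}, Adv. Math. 131 (1997).
\bibitem{Park} E.~Park, \emph{Braid group action on extended crystals}, arXiv:2207.11644.
\bibitem{Pat} L.~Patimo, \emph{Singular Rouquier complexes}, arXiv:1908.10966.
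\bibitem{Ric} S.~Riche, \emph{La th\'eorie de Hodge des bimodules de Soergel (d'apr\`es Soergel et Elias--Williamson)}, S\'eminaire Bourbaki, Ast\'erisque 414 (2019).
\bibitem{Rou} R.~Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. 406 (2006).
\bibitem{Wil} G.~Williamson, \emph{Singular Soergel bimodules}, Int. Math. Res. Not. (2011).
\end{thebibliography}
\end{document}
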